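\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{protocol}{Protocol}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rc}{\rho^{\angle}_3}

\title{Corner-Free Sets and NOF Exactly-$N$ Protocols\\ from Random Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct subsets of $[N]\times[N]$ that contain no triple $(x,y),(x+\delta,y),(x,y+\delta)$ with $\delta\ne0$ and have density $\Omega\big((\log N)^{1/4}\,2^{-c\sqrt{\log N}}\big)$, where $c=2\sqrt{\log(4/3)}=1.288\ldots$. The constant obtained by Linial and Shraibman was $2.402\ldots$, and the best previous one, due to Green, was $1.822\ldots$. The gain comes from replacing the cube of digits by a Euclidean ball, taken modulo a random lattice.

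We also give a polynomial-time protocol of complexity $(c+o(1))\sqrt{\log N}$ for the $3$-player exactly-$N$ problem in the Number On the Forehead (NOF) model, and larger corner-free sets over $\mathbb{F}_2^d$ and $\mathbb{F}_3^d$. Finally, we prove that $c$ is the best constant that a reduction of integer addition to the standard protocol for vector addition can achieve.
\end{abstract}

\section{Introduction}

A \emph{corner} is a triple $(x,y),(x+\delta,y),(x,y+\delta)$ with $\delta\neq0$. Let $\rc(N)$ be the maximum density of a corner-free subset of $[N]\times[N]$, where $[N]=\{1,\ldots,N\}$. Ajtai and Szemer\'edi \cite{AS74} proved that $\rc(N)$ tends to zero. Half a century later, Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} showed\footnote{Logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm.} that $\rc(N)\le 2^{-(\log N)^{\Omega(1)}}$.

The best lower bounds have always had the form
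\[
\rc(N)\ge 2^{-(c+o(1))\sqrt{\log N}} .
\]
Behrend's progression-free sets \cite{Beh} give $c=2\sqrt2=2.828\ldots$. Linial and Shraibman \cite{LS} were the first to do better, with $c=2\sqrt{\log e}=2.402\ldots$. Soon afterwards Green \cite{Green} reached
\[
c=2\sqrt{2\log(4/3)}=1.822\ldots,
\]
and Hunter \cite{Hun22} improved the lower-order term. Behrend's own constant has since been lowered by Elsholtz, Hunter, Proske and Sauermann \cite{EHPS} and by Elsholtz and Roth \cite{ER}, to about $2.607$, but for corners Green's constant has remained the record. We divide it by $\sqrt2$.

\begin{theorem}\label{thm:corner}
\[
\rc(N)\ge \Omega\Big((\log N)^{1/4}\cdot 2^{-2\sqrt{\log(4/3)}\sqrt{\log N}}\Big)=2^{-1.2884\ldots\sqrt{\log N}+o(\sqrt{\log N})}.
\]
\end{theorem}

The closest earlier work is Hunter's construction for the triangle removal lemma \cite{Hun25}. The sum of two random points of a $d$-dimensional cube centered at the origin stays in the cube with probability $(3/4)^d$, and this is the source of Green's constant. Hunter observed that for a ball the probability is about $(3/4)^{d/2}$, and he deduced the constant $2\sqrt{\log(4/3)}$ for the Ruzsa--Szemer\'edi problem. As he points out, his argument gives no new bound for corners: his embedding of the ball in the integers loses a factor $2^d$. The idea of using the ball is his. What we add is a way to fit the ball into a group with only a constant loss, using a random lattice as in the Minkowski--Hlawka theorem. To pass from a torus to $[N]$ we follow Green and Wolf \cite{GW} and Hunter \cite{Hun22}.

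\subsection{The Computational Perspective}

In the NOF model of Chandra, Furst and Lipton \cite{CFL}, three players $P_x,P_y,P_z$ each see all of the inputs $x,y,z$ except the one that names them. They communicate on a common board, and the complexity of a protocol is the largest number of bits that it writes. The exactly-$N$ problem asks whether three integers in $[N]$ sum to $N$. Replacing the third input by its difference from $N$ reduces this to the \emph{addition problem}, which asks whether $x+y=z$ for $x,y\in[N]$ and $z\in[2N]$.

In a \emph{one-round} protocol $P_z$ writes a message, after which $P_x$ and $P_y$ each accept or reject. As is implicit in \cite{CFL}, the pairs $(x,y)$ that produce any given message form a corner-free set. Indeed, suppose that $(x,y)$, $(x+\delta,y)$ and $(x,y+\delta)$ produce the same message. On the input $(x,y,x+y+\delta)$, each of $P_x$ and $P_y$ then has the same view as on some positive instance. Both accept, so $\delta=0$.

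The best protocol known so far has Green's constant; see Hambardzumyan, Pitassi, Sherif, Shirley and Shraibman \cite{HPSSS}, who also treat more players. The proof of Theorem~\ref{thm:corner} is probabilistic, but its constant can be attained explicitly.

\begin{theorem}\label{thm:protocol}
The addition problem, and hence $3$-player exactly-$N$, has a deterministic one-round protocol of complexity
\[
2\sqrt{\log(4/3)}\sqrt{\log N}+o(\sqrt{\log N}),
\]
in which each player runs in time polynomial in $\log N$.
\end{theorem}

The same protocol works in finite abelian groups. Throughout the paper we put
\[
\lambda=\tfrac12\log\tfrac43=0.2075\ldots,\qquad\text{so that}\qquad 2^{-\lambda}=\tfrac{\sqrt3}{2}\quad\text{and}\quad 2\sqrt{2\lambda}=2\sqrt{\log(4/3)} .
\]

\begin{theorem}\label{thm:groups}
Let $\epsilon>0$, and let $G=\Z_{m_1}\times\cdots\times\Z_{m_d}$ with all $m_i\le m$. Then addition in $G$ has a one-round protocol of complexity $(\lambda+\epsilon)d+2\log m+O_\epsilon(1)$. In particular, for fixed $m$ and $d\to\infty$, there is a corner-free subset of $\Z_m^d\times\Z_m^d$ of size $\big(\frac{\sqrt3}{2}m^2-o(1)\big)^d$.
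\end{theorem}

For $m=2$ and $m=3$ the bases are $3.464\ldots$ and $7.794\ldots$. They improve on the bases $3.39\ldots$ and $7$ of Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ}.

Our protocol has the same outline as those of \cite{AS20,LS} and the one that corresponds to \cite{Green}. A \emph{vector encoding} with $M$ branches and height $q$ is a list of triples $(f_j,g_j,h_j)$, $j\in[M]$, of possibly partial maps
\[
f_j,g_j:[N]\to\{-q,\ldots,q\}^D,\qquad h_j:[2N]\to\{-q,\ldots,q\}^D .
\]
We require that every $h_j$ be injective, and that for every $x,y\in[N]$ there be a $j$ with
\begin{equation}\label{eq:serve}
f_j(x)+g_j(y)=h_j(x+y).
\end{equation}
Vector encodings of an abelian group are defined in the same way. Any encoding can be combined with the protocol of Alon and Shraibman \cite{AS20} for vector addition.

\bigskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{protocol}\label{prot}{\sf Addition through a vector encoding}
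\begin{enumerate}
\item $P_z$ writes an index $j$ that satisfies \eqref{eq:serve}, and the integer $r=\|f_j(x)-g_j(y)\|^2$.
\item $P_y$ accepts iff $\|2f_j(x)-h_j(z)\|^2$ is defined and equals $r$.
\item $P_x$ accepts iff $\|2g_j(y)-h_j(z)\|^2$ is defined and equals $r$.
\end{enumerate}
\end{protocol}
\end{minipage}}
\bigskip

By the identity $\|2a-c\|^2+\|2b-c\|^2=2\|a-b\|^2+2\|a+b-c\|^2$, both players accept exactly when $h_j(z)=f_j(x)+g_j(y)$, that is, when $z=x+y$. With $j$ and $r$ written as binary words of fixed length, the complexity is
\begin{equation}\label{eq:cost}
\log M+2\log q+\log D+O(1).
\end{equation}
The progress from $2.828$ to $2.402$, to $1.822$ and now to $1.288$ consists of finding better encodings. Our last result shows that this sequence ends here.

\begin{theorem}\label{thm:optimal}
Every vector encoding of addition on $[N]$, in any dimension $D$, satisfies
\[
\log M+2\log q\ \ge\ 2\sqrt{\log(4/3)}\sqrt{\log N}-o(\sqrt{\log N}).
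\]
\end{theorem}

Linial and Shraibman conjectured that exactly-$N$ has complexity $o(\sqrt{\log N})$. We neither prove nor refute this conjecture. Theorem~\ref{thm:optimal} refutes it only for Protocol~\ref{prot}.

\section{Proof of Theorem \ref{thm:corner}}

We use Siegel's mean value theorem \cite{Siegel}. It states that for $d\ge2$ there is a probability measure on the lattices $\Lambda\subset\R^d$ of covolume $1$ under which the expected number of nonzero points of $\Lambda$ in any Borel set $E$ is $\vol(E)$.

Let $B\subset\R^d$ be the open ball of volume $1/8$ centered at the origin, and let $R$ be its radius. The next lemma supplies a set of representatives modulo a lattice for which addition often has no carry.

\begin{lemma}\label{lem:ball}
For every $d\ge4$ there are a lattice $\Lambda\subset\R^d$ of covolume $1$ and open sets $U\subseteq B$ and $V\subseteq U\times U$ with the following properties.
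\begin{enumerate}
\item No two distinct points of $U$ are congruent modulo $\Lambda$.
\item If $(a,b)\in V$, then $a+b\in U$.
\item $\vol(V)\ge\Omega(d^{-1/2}2^{-\lambda d})$, with an absolute implied constant.
\item The values of $\|a-b\|^2$ on $V$ lie in an open interval of length $8R^2/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the set of pairs $(a,b)$ with
\[
\Big(1-\frac1d\Big)R<\|a\|,\|b\|<R,\qquad -\frac12-\frac1d<\frac{\langle a,b\rangle}{\|a\|\|b\|}<-\frac12 .
\]
For $(a,b)\in W$ we have
\[
\|a+b\|^2\le\|a\|^2+\|b\|^2-\|a\|\|b\|\le\max(\|a\|,\|b\|)^2,
\]
so $a+b\in B$. Also $\|a-b\|^2/R^2$ lies strictly between $3-6/d$ and $3+2/d$.

To estimate $\vol(W)$, choose $a,b\in B$ uniformly and independently. Each norm lies in the required range with probability $1-(1-1/d)^d>1/2$. The cosine of the angle between $a$ and $b$ is independent of the norms and has density
\[
\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\,(1-t^2)^{(d-3)/2}.
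\]
The first factor is $\Omega(\sqrt d)$. On the required interval, which has length $1/d$, we have $1-t^2\ge\frac34(1-\frac2d)$, so the second factor is $\Omega((3/4)^{d/2})$. Hence $\vol(W)\ge\Omega(d^{-1/2}2^{-\lambda d})$.

Now take a random lattice $\Lambda$ and put
\[
U=B\setminus\bigcup_{v\in\Lambda\setminus\{0\}}(\overline B+v),\qquad V=\{(a,b)\in W:\ a,\,b,\,a+b\in U\}.
\]
These sets are open, and they satisfy (1), (2) and (4). A fixed $a\in B$ lies outside $U$ only if $a-\overline B$ contains a nonzero lattice point. By Siegel's theorem this has probability at most $1/8$. So each pair in $W$ belongs to $V$ with probability at least $5/8$, and some lattice gives $\vol(V)\ge\frac58\vol(W)$.
\end{proof}

We turn to the theorem, and may assume that $N$ is large. Set
\[
d=\Big\lceil\sqrt{\tfrac{2}{\lambda}\log N}\Big\rceil,\qquad \epsilon=R\,N^{-1/d},
\]
and take $\Lambda,U,V$ from Lemma~\ref{lem:ball}. Since $N^{2/d}\ge d$, the interval in (4) can be covered by at most $9N^{2/d}/d$ half-open intervals of length $\epsilon^2$. Hence for some $r$ the set
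\[
T=\{(a,b)\in V:\ r\le\|a-b\|^2<r+\epsilon^2\}
\]
satisfies
\begin{equation}\label{eq:T}
\vol(T)\ge\Omega\big(\sqrt d\;2^{-\lambda d}N^{-2/d}\big).
\end{equation}

If $\omega$ is uniform in the torus $\R^d/\Lambda$, then so is $\delta\omega$ for every nonzero integer $\delta$. A ball of radius $\epsilon$ has volume $1/(8N)$. By the union bound we can therefore fix $\omega$ such that
\begin{equation}\label{eq:sep}
\text{no vector of norm less than $\epsilon$ is congruent to $\delta\omega$ for any $1\le|\delta|\le N$.}
\end{equation}
Choose $\alpha,\beta\in\R^d/\Lambda$ uniformly and independently, and define
\[
A=\{(x,y)\in[N]\times[N]:\ (x\omega+\alpha,\ y\omega+\beta)\text{ is congruent to a point of }T\}.
\]
By (1), the set $T$ injects into $(\R^d/\Lambda)^2$, so the expected density of $A$ is $\vol(T)$.

We claim that $A$ is always corner-free. Suppose that $(x,y)$, $(x+\delta,y)$ and $(x,y+\delta)$ lie in $A$, with $\delta\ne0$. By (1), the corresponding points of $T$ have the form $(a,b)$, $(a',b)$ and $(a,b')$. The sums $a'+b$ and $a+b'$ are both congruent to $(x+y+\delta)\omega+\alpha+\beta$, and by (2) both lie in $U$. They are therefore equal. Write $v=a'-a=b'-b$. Then
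\[
2\|v\|^2=\|a'-b\|^2+\|a-b'\|^2-2\|a-b\|^2<2\epsilon^2 .
\]
Since $v$ is congruent to $\delta\omega$, this contradicts \eqref{eq:sep}.

It follows that $\rc(N)\ge\vol(T)$. Our choice of $d$ gives $\lambda d+\frac2d\log N\le2\sqrt{2\lambda\log N}+\lambda$ and $\sqrt d\ge(\log N)^{1/4}$, so \eqref{eq:T} proves the theorem. \qed

\section{Proof of Theorems \ref{thm:protocol} and \ref{thm:groups}}

To obtain an explicit protocol we apply Lemma~\ref{lem:ball} only to short blocks of coordinates, where it can be replaced by a finite table.

A \emph{section} is a map $\tau:\Z_p^n\to\Z^n$ with $\tau(a)\equiv a\pmod p$ for all $a$. A triple of sections $(\tau_1,\tau_2,\tau_3)$ \emph{serves} the pair $(a,b)\in\Z_p^n\times\Z_p^n$ if
\begin{equation}\label{eq:table}
\tau_3(a+b+e)=\tau_1(a)+\tau_2(b)+e\qquad\text{for all }e\in\{0,1\}^n .
\end{equation}
The vector $e$ will absorb the carries that arise from rounding. A \emph{table} consists of positive integers $n,p$ and a list of $K$ triples of sections which together serve every pair. Its \emph{rate} is $(\log K)/n$.

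\begin{lemma}\label{lem:table}
For every $\epsilon>0$ there is a table of rate at most $\lambda+\epsilon$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ball} in a large dimension $k$. After a volume-preserving linear change of coordinates, we may assume that $\Lambda=\Z^k$; properties (1)--(3) are unaffected. By (1), the points of $pU\cap\Z^k$ are distinct modulo $p$. Hence there is a section $\tau:\Z_p^k\to\Z^k$ whose image contains all of them.

As $V$ is open, it contains a finite union $V'$ of closed boxes with $\vol(V')\ge\frac12\vol(V)$. The set $\{a+b:(a,b)\in V'\}$ is a compact subset of the open set $U$. So if $p$ is large, then every integer point $(a,b)$ of $pV'$ has $a$, $b$ and all the vectors $a+b+e$ in $pU$. Its residue class is then served by $(\tau,\tau,\tau)$. These residue classes are distinct, and there are $(\vol(V')+o(1))p^{2k}$ of them as $p\to\infty$. Thus we can fix $p$ such that $(\tau,\tau,\tau)$ serves a fraction $\pi\ge\frac13\vol(V)$ of all pairs. By (3),
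\[
\tfrac1k\log(1/\pi)\le\lambda+O\big(\tfrac{\log k}{k}\big).
\]

Let $n=k\ell$, and extend $\tau$ to $\Z_p^n$ by applying it to each of $\ell$ blocks. The set $S$ of pairs that $(\tau,\tau,\tau)$ now serves has density $\pi^\ell$. For $s,t\in\Z^n$, the three sections
\[
a\mapsto\tau(a-s)+s,\qquad b\mapsto\tau(b-t)+t,\qquad c\mapsto\tau(c-s-t)+s+t
\]
serve $S+(s,t)$. Take $K=\lfloor 2n\pi^{-\ell}\ln p\rfloor+1$ independent uniformly random translates of $S$. The expected number of uncovered pairs is $p^{2n}(1-\pi^\ell)^K<1$, so there is a table with $K$ triples. As $\ell\to\infty$ its rate tends to $\frac1k\log(1/\pi)$, which is less than $\lambda+\epsilon$ for large $k$.
\end{proof}

A section $\tau$ defines a map $\widehat\tau:\R^n/\Z^n\to\R^n$ by
\[
\widehat\tau(u)=\frac1p\Big(\tau\big(\lfloor pu\rfloor\bmod p\big)+\{pu\}\Big),
\]
where integer and fractional parts are taken coordinatewise. Note that $\widehat\tau(u)\equiv u\pmod{\Z^n}$. For any $u,v$ there is an $e\in\{0,1\}^n$ with
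\[
\lfloor p(u+v)\rfloor=\lfloor pu\rfloor+\lfloor pv\rfloor+e,\qquad \{p(u+v)\}=\{pu\}+\{pv\}-e .
\]
So if $(\tau_1,\tau_2,\tau_3)$ serves $(\lfloor pu\rfloor,\lfloor pv\rfloor)$, then \eqref{eq:table} gives
\begin{equation}\label{eq:lift}
\widehat\tau_1(u)+\widehat\tau_2(v)=\widehat\tau_3(u+v).
\end{equation}

\begin{proposition}\label{prop:enc}
Suppose that we are given a table with parameters $n,p,K$, all of whose entries have absolute value less than the integer $L$. Then $G=\Z_{m_1}\times\cdots\times\Z_{m_d}$, with all $m_i\le m$, has a vector encoding with $K^{\lceil d/n\rceil}$ branches, height $Lm$ and dimension at most $d+n$.
\end{proposition}

\begin{proof}
Add trivial factors $\Z_1$ until the number of factors is divisible by $n$, and split the coordinates into $\lceil d/n\rceil$ blocks of length $n$. A branch is a choice of one triple $(\tau_1,\tau_2,\tau_3)$ from the table for each block.

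On a given block, an element $x\in G$ determines the point $u=(x_i/m_i)_i$ of $\R^n/\Z^n$. Put $f(x)_i=m_i\,\widehat\tau_1(u)_i$, and define $g$ and $h$ in the same way from $\tau_2$ and $\tau_3$. All these coordinates are integers of absolute value at most $Lm$. Since $h(z)_i\equiv z_i\pmod{m_i}$, the map $h$ is injective. Given $x$ and $y$, we can choose in each block a triple that satisfies \eqref{eq:lift}, and for this branch $f(x)+g(y)=h(x+y)$.
\end{proof}

By \eqref{eq:cost}, Protocol~\ref{prot} with this encoding has complexity at most
\begin{equation}\label{eq:groupcost}
\frac{\log K}{n}\,d+2\log m+O\big(\log K+\log L+\log(d+n)\big).
\end{equation}
Fixing a table of rate at most $\lambda+\epsilon/2$ proves the first assertion of Theorem~\ref{thm:groups}. For the second, take the pairs that produce the most popular message, and let $\epsilon$ tend to zero.

For Theorem~\ref{thm:protocol} we use prime powers as moduli, as in \cite{EHPS}. Take $d=\sqrt{\frac2\lambda\log N}+O(1)$, and let $m_i$ be the least power of the $i$-th prime that is at least $(4N)^{1/d}$. The $d$-th prime is $O(d^2)$, so we may take
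\[
\log m=\tfrac1d\log N+O(\log d).
\]
The moduli are pairwise coprime and their product is at least $4N$. Reduction modulo the $m_i$ is therefore injective on $[2N]$, and an encoding of $G$ yields an encoding of addition on $[N]$.

It remains to agree on a table. Tables are finite objects, and one can decide whether a given candidate is a table. Each player enumerates and checks candidates in the same fixed order for $\log\log N$ steps, and keeps the first table of least rate among those verified. (For the finitely many $N$ for which none is found, $P_z$ simply writes $x+y$.) By Lemma~\ref{lem:table} the rate of this table is at most $\lambda+o(1)$. Its description has length $O(\log\log N)$, so $n$, $\log K$ and $\log L$ are all $O(\log\log N)$. Thus \eqref{eq:groupcost} is at most
\[
(\lambda+o(1))d+\tfrac2d\log N+O(\log\log N)=2\sqrt{2\lambda\log N}+o(\sqrt{\log N}).
\]
The players need only look up the table, separately for each block, and do arithmetic on numbers with $O(\log N)$ bits. This takes time polynomial in $\log N$. \qed

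\section{Proof of Theorem \ref{thm:optimal}}

We show that a single branch can satisfy \eqref{eq:serve} for only a few pairs. The tool is a dimension-free form of Young's inequality. For finitely supported nonnegative functions on $\Z^D$, write
\[
[\phi_1,\phi_2,\phi_3]=\sum_{a_1+a_2+a_3=0}\phi_1(a_1)\phi_2(a_2)\phi_3(a_3),
\]
and call a triple with $a_1+a_2+a_3=0$ a \emph{solution}.

\begin{proposition}\label{prop:young}
For every $0<\gamma<\lambda$ there is a $Q_0$ such that the following holds for all $Q\ge Q_0$ and all $D$. Let $\mu_1,\mu_2,\mu_3$ be nonnegative functions on $\Z^D$, and suppose that on the support of each of them every coordinate takes at most $Q$ values. Then
\[
[\mu_1^\theta,\mu_2^\theta,\mu_3^\theta]\le\prod_{i=1}^3\Big(\sum_a\mu_i(a)\Big)^{\theta},\qquad\text{where}\quad\theta=\frac23-\frac{\gamma}{3\log Q}.
\]
\end{proposition}

Such estimates have been studied for additive energies of subsets of discrete cubes. See Kane and Tao \cite{KT} for the reduction to one dimension, and Shao \cite{Shao} and Shao and Sun \cite{SS} for large side length and the connection with sharp constants on $\R$. We prove the trilinear statement that we need in full.

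Young's inequality on $\Z$ says that $[\phi_1,\phi_2,\phi_3]\le\prod_i\|\phi_i\|_{3/2}$. On $\R$, the sharp inequality of Beckner \cite{Beck} and Brascamp and Lieb \cite{BL} says that for nonnegative $\psi_1,\psi_2,\psi_3$,
\begin{equation}\label{eq:beckner}
\iint\psi_1(s)\psi_2(t)\psi_3(-s-t)\,ds\,dt\le\frac{\sqrt3}{2}\prod_{i=1}^3\|\psi_i\|_{3/2}.
\end{equation}
Our first lemma transfers the constant $\sqrt3/2$ to functions on $\Z$ that are spread out.

\begin{lemma}\label{lem:spread}
On $\Z$ we have $[\phi_1,\phi_2,\phi_3]\le\frac{\sqrt3}{2}\prod_i\|\phi_i\|_{3/2}+\frac14\prod_i\|\phi_i\|_\infty$.
\end{lemma}

\begin{proof}
For a finite set $A\subset\Z$, let $A^*$ be the real interval of length $|A|$ centered at $0$. We first compare the number of solutions in $A_1\times A_2\times A_3$ with the integral in \eqref{eq:beckner} for the indicators of $A_1^*,A_2^*,A_3^*$. Both quantities are symmetric in the three sets, so let their sizes be $1\le a\le b\le c$. Put $k=\max(a+b-c,0)\le a$. The integral equals $ab-k^2/4$.

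The grid $A_1\times A_2$ splits into $a$ nested hooks, of sizes $a+b-1-2j$ for $0\le j<a$, along each of which the sum of the coordinates strictly increases. Each hook yields at most $c$ solutions. So the number of solutions is at most
\[
ab-\sum_{j=0}^{a-1}\max(k-1-2j,0)=ab-\lfloor k^2/4\rfloor,
\]
which exceeds the integral by at most $1/4$.

Apply this to the level sets $A_i(t_i)=\{\phi_i>t_i\}$ and integrate over $0\le t_i<\|\phi_i\|_\infty$. The function $\psi_i=\int 1_{A_i(t)^*}\,dt$ has the same $3/2$-norm as $\phi_i$, so \eqref{eq:beckner} completes the proof.
\end{proof}

The second lemma says that Young's inequality on $\Z$ is nearly tight only near point masses. It is a case of a theorem of Charalambides and Christ \cite{CC}, and we include a short proof. Call three probability distributions on $\Z$ \emph{$\kappa$-concentrated} if there is a solution $(c_1,c_2,c_3)$ with $\mu_i(c_i)\ge1-\kappa$ for all $i$.

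\begin{lemma}\label{lem:gap}
For every $0<\kappa<1$ there is a $\kappa'>0$ such that finitely supported probability distributions on $\Z$ that are not $\kappa$-concentrated satisfy $[\mu_1^{2/3},\mu_2^{2/3},\mu_3^{2/3}]\le1-\kappa'$.
\end{lemma}

\begin{proof}
We first find integers $t_i$ with $t_1+t_2+t_3=1$ and $\prod_i\mu_i([t_i,\infty))\ge\kappa/8$, after reflecting all three distributions if necessary. Let $c_i$ be an integer median of $\mu_i$. If $c_1+c_2+c_3\ne0$, we may assume that this sum is positive and choose $t_i\le c_i$. Otherwise some $\mu_i(c_i)$ is less than $1-\kappa$. We may then assume that $\mu_1((c_1,\infty))\ge\kappa/2$, and choose $(t_1,t_2,t_3)=(c_1+1,c_2,c_3)$.

Say that $a_i$ is \emph{high} if $a_i\ge t_i$ and \emph{low} otherwise. Two entries \emph{agree} if both are high or both are low. A solution cannot be all high or all low, so exactly one of its three pairs agrees. For $0<w<1$, let $\chi_{ij}=w^2$ if $a_i$ and $a_j$ agree, and $\chi_{ij}=1/w$ otherwise. On every solution $\chi_{12}\chi_{13}\chi_{23}=1$, so the AM--GM inequality gives
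\[
\big(\mu_1(a_1)\mu_2(a_2)\mu_3(a_3)\big)^{2/3}\le\frac13\sum_{i<j}\chi_{ij}\,\mu_i(a_i)\mu_j(a_j).
\]
A solution is determined by any two of its entries. Summing over all solutions therefore gives at most $Pw^2+(1-P)/w$, where $P$ is the expected fraction of agreeing pairs among independent samples from $\mu_1,\mu_2,\mu_3$. At least one pair always agrees, and all three agree with probability at least $\kappa/8$. Hence $P\ge P_0=\frac13+\frac{\kappa}{12}$, and the sum is at most $P_0w^2+(1-P_0)/w$. At $w=1$ this function has value $1$ and derivative $\kappa/4>0$, so it is less than $1$ for a suitable $w<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:young}]
It suffices to treat $D=1$. For larger $D$, fix the last coordinates of the solution, bound the sum over the other coordinates by induction, and apply the case $D=1$ to the three marginals on the last coordinate. By homogeneity we may also assume that the $\mu_i$ are probability distributions. We must show that $[\mu_1^\theta,\mu_2^\theta,\mu_3^\theta]\le1$.

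Take $Q$ large enough that $\theta\ge0.6$. If $\nu\ge0$ has total mass $t$ and at most $Q$ atoms, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\nu^\theta\|_{3/2}\le Q^{2/3-\theta}\,t^\theta=2^{\gamma/3}\,t^\theta .
\end{equation}
Fix $0<\kappa<1$ with $5\kappa^{0.2}\le0.6$.

\medskip\noindent\emph{Case 1: the distributions are $\kappa$-concentrated at a solution $(c_1,c_2,c_3)$.}
Let $\epsilon=\max_i(1-\mu_i(c_i))\le\kappa$. The solution $(c_1,c_2,c_3)$ contributes at most $(1-\epsilon)^\theta\le1-0.6\epsilon$. No solution has $a_i=c_i$ for exactly two indices. By Cauchy--Schwarz and $2\theta\ge1$, the solutions with exactly one such index contribute at most $3\epsilon^{2\theta}$. By Young's inequality and \eqref{eq:holder}, the remaining ones contribute at most $2^\gamma\epsilon^{3\theta}$. The total is at most $1-0.6\epsilon+5\epsilon^{1.2}\le1$.

\medskip\noindent\emph{Case 2: they are not $\kappa$-concentrated.}
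Take $\kappa'$ from Lemma~\ref{lem:gap}. Since $\gamma<\lambda$, the continuous function
\[
F(t)=\min\{1-\kappa',(1-t)^2\}+2^{\gamma-\lambda}t^2
\]
is less than $1$ everywhere on $[0,1]$. Its maximum is thus $1-\xi$ for some $\xi>0$ that depends only on $\gamma$.

Let $J$ be a large integer, and put $\delta_0=1/J$ and $\delta_{j+1}=\delta_j^{10}$. For some $j<J$, the atoms of $\mu_1,\mu_2,\mu_3$ whose mass is in $[\delta_{j+1},\delta_j)$ have total mass at most $3/J$. Write $\delta=\delta_j$. Call an atom \emph{heavy} if its mass is at least $\delta$, \emph{light} if its mass is less than $\delta^{10}$, and \emph{medium} otherwise. Let $t_i$ be the total mass of the light atoms of $\mu_i$, and let $t=(t_1+t_2+t_3)/3$. Below, $o(1)$ refers to $Q\to\infty$ with $J$ fixed, and is uniform in the distributions. There are four kinds of solutions.

\begin{itemize}
\item \emph{Some atom is medium.} By Young's inequality and \eqref{eq:holder}, these solutions contribute at most $3\cdot2^\gamma(3/J)^\theta=O(J^{-0.6})$.

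\item \emph{Some atom is heavy and some atom is light.} Suppose that $a_1$ is heavy and $a_2$ is light. The sum of $\mu_1(a_1)^\theta$ over heavy $a_1$ is at most $\delta^{\theta-1}$. For fixed $a_1$, Cauchy--Schwarz bounds the sum of $\mu_2(a_2)^\theta\mu_3(-a_1-a_2)^\theta$ over light $a_2$ by $\delta^{10(\theta-1/2)}$. There are six choices for the two positions, so the contribution is at most $6\delta^{11\theta-6}\le6J^{-0.6}$.

\item \emph{All atoms are light.} By Lemma~\ref{lem:spread} and \eqref{eq:holder}, the contribution is at most
\[
2^{\gamma-\lambda}(t_1t_2t_3)^\theta+\tfrac14\delta^{30\theta}\le2^{\gamma-\lambda}t^2+\tfrac1J+o(1).
\]

\item \emph{All atoms are heavy.} On a heavy atom, $\mu_i^\theta\le\delta_J^{\theta-2/3}\mu_i^{2/3}=(1+o(1))\mu_i^{2/3}$. With the exponent $2/3$ in place of $\theta$, the sum is at most $1-\kappa'$ by Lemma~\ref{lem:gap}. It is also at most $\prod_i(1-t_i)^{2/3}\le(1-t)^2$ by Young's inequality.
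\end{itemize}

Altogether,
\[
[\mu_1^\theta,\mu_2^\theta,\mu_3^\theta]\le F(t)+O(J^{-0.6})+o(1)\le1-\xi+O(J^{-0.6})+o(1).
\]
This is at most $1$ if we choose first $J$ and then $Q_0$ large enough.
\end{proof}

We can now prove Theorem~\ref{thm:optimal}. Fix $0<\gamma<\lambda$ and put $Q=\max(2q+1,Q_0)$, where $Q_0$ is large enough that $\theta\ge1/2$. Consider one branch $(f,g,h)$. Let $\mu_1(a)=|f^{-1}(a)|$ and $\mu_2(b)=|g^{-1}(b)|$, and let $\mu_3$ be the indicator of the image of $-h$.

Suppose that $(x,y)$ satisfies \eqref{eq:serve}, with $f(x)=a$ and $g(y)=b$. Then $\mu_3(-a-b)=1$. Since $h$ is injective, $a$ and $b$ determine $x+y$. The number of such pairs for given $a,b$ is therefore at most $\min(\mu_1(a),\mu_2(b))$. This is at most $(\mu_1(a)\mu_2(b))^\theta$, because both numbers are integers and $\theta\ge1/2$. By Proposition~\ref{prop:young}, the branch satisfies \eqref{eq:serve} for at most
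\[
[\mu_1^\theta,\mu_2^\theta,\mu_3^\theta]\le(2N^3)^\theta\le2N^{2-\gamma/\log Q}
\]
pairs. The $M$ branches cover all $N^2$ pairs, so $\log M\ge\gamma\log N/\log Q-1$. Finally, $\log q\ge\log Q-O_\gamma(1)$, and hence
\[
\log M+2\log q\ \ge\ \frac{\gamma\log N}{\log Q}+2\log Q-O_\gamma(1)\ \ge\ 2\sqrt{2\gamma\log N}-O_\gamma(1).
\]
Since $\gamma$ can be taken arbitrarily close to $\lambda$, the theorem follows. \qed

\section{Discussion}

Theorems~\ref{thm:protocol} and~\ref{thm:optimal} determine the optimal cost of Protocol~\ref{prot} to first order. The upper and lower bounds meet because the ball in high dimension and the Gaussian extremizers of \eqref{eq:beckner} give the same constant $\sqrt3/2$ per coordinate. The main question about unrestricted protocols remains open.

\begin{conjecture}[Linial and Shraibman \cite{LS}]
The NOF complexity of $3$-player exactly-$N$ is $o(\sqrt{\log N})$. Equivalently, $\rc(N)\ge2^{-o(\sqrt{\log N})}$.
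\end{conjecture}

The stronger possibility raised in \cite{LS}, a complexity of $(\log\log N)^{O(1)}$, is ruled out by \cite{JLLOS}. By Theorem~\ref{thm:optimal}, a proof of the conjecture, or even a smaller constant, needs more than a better choice of digits or carries in Protocol~\ref{prot}. The theorem says nothing about other verification steps, such as the potentials of \cite{EHPS,ER} or the degenerations of \cite{CFTZ}.

There is a second reason why further progress would be of interest. Corner-free sets yield Ruzsa--Szemer\'edi graphs of comparable density, and Theorem~\ref{thm:corner} brings the corners problem level with Hunter's bound \cite{Hun25} for those graphs. Any smaller constant for corners would therefore also improve his lower bound for the triangle removal lemma.

\begin{thebibliography}{99}

\bibitem{AS74} M. Ajtai and E. Szemer\'edi, \emph{Sets of lattice points that form no squares}, Studia Sci. Math. Hungar. \textbf{9} (1974), 9--11.

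\bibitem{AS20} N. Alon and A. Shraibman, \emph{Number on the forehead protocols yielding dense Ruzsa--Szemer\'edi graphs and hypergraphs}, Acta Math. Hungar. \textbf{161} (2020), 488--506.

\bibitem{Beck} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA \textbf{32} (1946), 331--332.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

\bibitem{CFL} A. K. Chandra, M. L. Furst and R. J. Lipton, \emph{Multi-party protocols}, Proc. 15th STOC (1983), 94--99.

\bibitem{CC} M. Charalambides and M. Christ, \emph{Near-extremizers of Young's inequality for discrete groups}, arXiv:1112.3716.

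\bibitem{CFTZ} M. Christandl, O. Fawzi, H. Ta and J. Zuiddam, \emph{Larger corner-free sets from combinatorial degenerations}, Proc. 13th ITCS (2022), 48:1--48:20.

\bibitem{EHPS} C. Elsholtz, Z. Hunter, L. Proske and L. Sauermann, \emph{Improving Behrend's construction: sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290.

\bibitem{ER} C. Elsholtz and A. Roth, \emph{A tower of reducible sets and new lower bounds for three-term progression-free sets in $\mathbb{F}_p^n$ and in the integers}, arXiv:2611.40206.

\bibitem{Green} B. Green, \emph{Lower bounds for corner-free sets}, New Zealand J. Math. \textbf{51} (2021), 1--2.

\bibitem{GW} B. Green and J. Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, Additive Number Theory, Springer, 2010, 141--144.

\bibitem{HPSSS} L. Hambardzumyan, T. Pitassi, S. Sherif, M. Shirley and A. Shraibman, \emph{An improved protocol for ExactlyN with more than 3 players}, arXiv:2309.06554.

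\bibitem{Hun22} Z. Hunter, \emph{Corner-free sets via the torus}, arXiv:2209.10012.

\bibitem{Hun25} Z. Hunter, \emph{An improved construction for the triangle removal lemma}, arXiv:2507.05231.

\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, \emph{Quasipolynomial bounds for the corners theorem}, arXiv:2504.07006.

\bibitem{KT} D. Kane and T. Tao, \emph{A bound on partitioning clusters}, arXiv:1702.00912.

\bibitem{LS} N. Linial and A. Shraibman, \emph{Larger corner-free sets from better NOF exactly-$N$ protocols}, Discrete Analysis 2021:19, 9 pp.

\bibitem{Shao} X. Shao, \emph{Additive energies of subsets of discrete cubes}, arXiv:2407.06944.

\bibitem{SS} X. Shao and Y.-C. Sun, \emph{Higher additive energies on discrete cubes}, arXiv:2610.07490.

\bibitem{Siegel} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

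\end{thebibliography}

\end{document}
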